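# On presentations of bounded size for the simple Lie algebras and Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Introduction.** We prove that a simple Lie algebra of any rank can be defined by a bounded number of generators and a bounded number of relations of bounded degree. The rank appears only in the scalar coefficients. The same holds for the affine Kac–Moody algebras and the classical simple Lie superalgebras.

By the *size* of a finite presentation we mean the largest of the number of generators, the number of relations and the degrees of the relations. In rank $n$, Serre's presentation has size of order $n^2$. For the finite simple groups of rank $n$ over $\mathbb F_q$, Ree groups aside, Guralnick–Kantor–Kassabov–Lubotzky [GKKL] found presentations with boundedly many generators and relations and total length $O(\log n+\log q)$.

For Lie algebras, the closest result known to us is that of Grozman–Leites [GL]. They present $\mathfrak{sl}_n$ with three generators $x,y,z$ and nine relations. Eight of these have bounded degree, but they also hold in Feigin's infinite dimensional Lie algebra of matrices of complex size [F]. The dimension is cut down by the ninth,
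$$(\operatorname{ad}[x,z])^{n-2}z=0 .$$
They treat $\mathfrak{so}_{2n+1}$ and $\mathfrak{sp}_{2n}$ similarly, and ask how to present $\mathfrak{so}_{2n}$ [GL, 4.3]. Likewise, Kassabov [Ka] presents the ring of $n\times n$ matrices with two generators and three relations, whose degrees grow with $n$.

This leaves the question whether long relations are unavoidable. In other words, is the dimension of a simple Lie algebra bounded in terms of the size of a presentation? For nilpotent Lie algebras such a bound exists. We show that for simple ones it does not.

The first result is a presentation of the matrix algebra $\operatorname{Mat}_n(K)$, in characteristic 0, with seven generators and thirteen relations of degree at most 4 (Theorem 2.3.1). The number $n$ occurs as a coefficient in two relations and nowhere else. For $C^*$-algebras it is known that a scalar parameter can force a large matrix algebra [KRS], but that argument rests on positivity. We use instead the doubling map $k\mapsto 2k$ and the 2-adic valuation.

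The second result is that there is an absolute constant $C$ such that each of the following has a presentation of size at most $C$:

1. every split simple Lie algebra in characteristic 0, even with two generators (Theorem 4.3.1);
2. every finite dimensional simple real Lie algebra (Theorem 4.4.1);
3. every affine Kac–Moody algebra (Corollary 4.2.2);
4. every classical simple complex Lie superalgebra (Theorem 5.1.1), and every affine Lie superalgebra of type $ABCD$ other than $\widehat{\mathfrak{sl}}(m|m)^{(i)}$ (Theorem 5.2.1).

A split simple Lie algebra of rank $n$ therefore has a presentation that can be written with $O(\log n)$ bits, which is optimal.

We pass from matrices to $\mathfrak{sl}_n$ through Steinberg Lie algebras, whose finite presentability is due to Zelmanov–Zhang [ZZ]. To reach the other types, we replace a long list of commutation relations by commutation with a few generators of a large subalgebra. This device, and the use of doubling to shorten relations, appear for groups in [GKKL].

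Finally, we show that the statement fails for nilpotent and for semisimple Lie algebras. We do not treat the Lie superalgebras of Cartan type or positive characteristic, and we do not optimize $C$.

## 1. Preliminary

**1.1.** Throughout, $K$ is a field of characteristic 0 and associative algebras have a unit. Lie algebras are regarded as purely even Lie superalgebras, and generators are homogeneous. "Bounded" means bounded by an absolute constant, unless a dependence is indicated.

A generating family $X$ of a Lie superalgebra is *$c$-presenting* if $|X|\le c$ and the ideal of relations among the elements of $X$ is generated by Lie polynomials of degree at most $c$. These polynomials form a space of dimension bounded in terms of $c$. Hence $X$ gives a presentation whose size is bounded in terms of $c$.

**Lemma 1.1.1.** *Let $X$ be $c$-presenting and let $|X'|\le c$. If the elements of each of $X$, $X'$ are polynomials of degree at most $c$ in the other, then $X'$ is $c^2$-presenting.*

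**Proof.** Write $X'=\varphi(X)$ and $X=\psi(X')$. If $r(X)=0$ are defining relations on $X$, then $r(\psi(X'))=0$ and $X'=\varphi(\psi(X'))$ are defining relations on $X'$. Q.E.D.

**Lemma 1.1.2.** *Let $\mathfrak g$ be a real Lie algebra. If $\mathfrak g_{\mathbb C}$ has a $c$-presenting family whose span is stable under conjugation, then $\mathfrak g$ has a $c$-presenting family.*

**Proof.** The span has a basis $X'\subset\mathfrak g$. By the previous proof with $\varphi,\psi$ linear, $X'$ is $c$-presenting for $\mathfrak g_{\mathbb C}$. The ideal of relations on $X'$, its part of degree at most $c$, and the ideal generated by that part are all compatible with extension of scalars. Q.E.D.

**1.2.** In $\mathfrak{sl}_n=\mathfrak{sl}_n(K)$ put $e_a=E_{a,a+1}$, $f_a=E_{a+1,a}$, $h_a=[e_a,f_a]$, and
$$e=\sum_{a=1}^{n-1}e_a,\qquad f=\sum_{a=1}^{n-1}f_a,\qquad z=I-nE_{nn}.$$
We call a generating family of $\mathfrak{sl}_n$ *standard* if it consists of rational matrices, is closed under transposition, and contains $e,f,e_1,f_1,e_{n-1},f_{n-1},z$. For an interval $J\subset\{1,\dots,n-1\}$, let $\mathfrak s_J$ be the subalgebra generated by the $e_a,f_a$ with $a\in J$.

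**Lemma 1.2.1.** *Let $X$ be standard and $c\ge1$.*

*(i) The $e_a,f_a$ with $\min(a,n-a)\le c$ are polynomials in $X$ of degree bounded in terms of $c$.*

*(ii) If $J$ omits at most $c$ indices at each end, then $\mathfrak s_J$ is generated by four such polynomials.*

*For large $n$, these polynomials can be taken with integer coefficients and independent of $n$.*

**Proof.** Let $J=\{a,\dots,b\}$, $e_J=\sum_{i\in J}e_i$ and $f_J=\sum_{i\in J}f_i$. For $a\le i<b$ we have
$$e_{i+1}=-[h_i,\,e_J-e_a-\dots-e_i],\qquad f_{i+1}=[h_i,\,f_J-f_a-\dots-f_i]. \tag{1.2.1}$$
There are similar formulas starting from $b$. Taking $J=\{1,\dots,n-1\}$ gives (i). In general, (1.2.1) shows that $e_J,f_J,e_a,f_a$ generate $\mathfrak s_J$. Since $e_J=e-\sum_{i\notin J}e_i$, and likewise for $f_J$, (ii) follows from (i). Q.E.D.

## 2. Relations of the matrix algebras

**2.1.** For $t\in K$, let $R_t$ be the associative algebra with generators $S,T,U,D,N,L,M$ and the following relations, where $p=1-ST$ and $q=1-TS$:
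$$Tp=0,\quad Np=p,\quad NS=S(N+1),\quad q(N-t)=0, \tag{2.1.1}$$
$$US=S^2U,\quad Up=Sp,\quad TD=DT^2,\quad pD=pT,\quad UD+SUDT=ST, \tag{2.1.2}$$
$$Lp=0,\quad LSU=0,\quad LU=U(L+1),\quad M(L-t)=1. \tag{2.1.3}$$

Let $n\ge1$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $K^n$, and put $\varepsilon_k=0$ for $k>n$. Let $\nu(k)$ be the exponent of 2 in $k$, so that $\nu(k)<n$ for $k\le n$. Define matrices by
$$S\varepsilon_k=\varepsilon_{k+1},\quad U\varepsilon_k=\varepsilon_{2k},\quad N\varepsilon_k=k\varepsilon_k,\quad L\varepsilon_k=\nu(k)\varepsilon_k, \tag{2.1.4}$$
and $T=S^\top$, $D=U^\top$, $M=(L-n)^{-1}$.

Then $p=E_{11}$ and $q=E_{nn}$. Both $US$ and $S^2U$ send $\varepsilon_k$ to $\varepsilon_{2k+2}$. The third and fourth relations of (2.1.2) are the transposes of the first two. The matrix $UD$ is the projection onto the even indices, and $SUDT$ is the projection onto the odd indices greater than 1. The other relations with $t=n$ are immediate. Since $S^{i-1}pT^{j-1}=E_{ij}$, we obtain an epimorphism
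$$R_n\longrightarrow \operatorname{Mat}_n(K). \tag{2.1.5}$$

**2.2.** We now compute in $R=R_n$. By (2.1.3),
$$(L-n)U^nSU=U^nLSU=0.$$
Multiplying on the left by $M$, we get
$$U^nSU=0. \tag{2.2.1}$$

**Lemma 2.2.1.** *$RpR=R$.*

**Proof.** We work in $R/RpR$, where $ST=1$ and $UD+SUDT=1$. (The latter relation and $US=S^2U$ are familiar from the 2-adic ring $C^*$-algebra [LL].) By (2.1.2), $U^jS=S^{2^j}U^j$ and $TD^j=D^jT^{2^j}$. Hence
$$U^jD^j=U^j(UD+SUDT)D^j=U^{j+1}D^{j+1}+S^{2^j}U^{j+1}D^{j+1}T^{2^j}.$$
By induction on $j$,
$$1=\sum_{a=0}^{2^j-1}S^aU^jD^jT^a .$$
Take $j=n+1$, and multiply by $S^{2^n}$ on the left and by $T^{2^n}$ on the right. The left side remains 1. The right side becomes 0, because $S^{2^n}U^{n+1}=U^nSU=0$ by (2.2.1). Q.E.D.

**Lemma 2.2.2.** *$\dim Rp\le n$.*

**Proof.** Put $w_k=S^{k-1}p$ for $k\ge1$, and $w_0=w_{-1}=0$. For all $k\ge1$ we have
$$Sw_k=w_{k+1},\qquad Nw_k=kw_k,\qquad Uw_k=S^{2k-2}Up=w_{2k}.$$
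Also $0=q(N-n)w_k=(k-n)qw_k$. So $qw_k=0$ for $k\ne n$, that is,
$$Tw_{k+1}=w_k\qquad(k\ne n). \tag{2.2.2}$$
By (2.2.1), $w_{3\cdot2^n}=U^nSUw_1=0$. Applying (2.2.2) downwards gives $w_{n+1}=0$, and so $w_k=0$ for all $k>n$.

Let $W$ be the span of $w_1,\dots,w_n$. It is stable under $S$, $N$ and $U$. By (2.2.2) and $Tp=0$, we have $Tw_k=w_{k-1}$ for $1\le k\le n$. So $W$ is stable under $T$, and hence under $p$.

By (2.1.2), $D=(ST+p)D=SDT^2+pT$. Therefore
$$Dw_k=SDw_{k-2}+pw_{k-1}\qquad(1\le k\le n),$$
and $W$ is stable under $D$ by induction on $k$.

By (2.1.3),
$$Lw_1=0,\qquad Lw_{2k+1}=LSUw_k=0,\qquad Lw_{2k}=U(L+1)w_k .$$
Hence $Lw_k=\nu(k)w_k$. Finally, $w_k=M(L-n)w_k=(\nu(k)-n)Mw_k$, and $\nu(k)\ne n$ for $k\le n$. So $W$ is stable under $L$ and $M$.

Thus $W$ is a left ideal containing $p$. Q.E.D.

**2.3. Theorem 2.3.1.** *For every $n\ge1$, the relations (2.1.1–3) with $t=n$ are defining relations of $\operatorname{Mat}_n(K)$.*

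**Proof.** If $a\in R$ annihilates $Rp$, then $a\in aRpR=0$ by Lemma 2.2.1. So $R$ acts faithfully on $Rp$, and $\dim R\le n^2$ by Lemma 2.2.2. Hence (2.1.5) is an isomorphism. Q.E.D.

**Remark 2.3.2.** If $t$ is not a nonnegative integer, the formulas (2.1.4) on an infinite basis $\varepsilon_1,\varepsilon_2,\dots$, with $M=(L-t)^{-1}$, define a representation of $R_t$. So $R_t$ is infinite dimensional for such $t$.

## 3. Relations of $\mathfrak{sl}_n$

**3.1.** We consider words in the seven letters $S,T,U,D,N,L,M$, including the empty word 1. Let $\mathfrak t$ be the Lie algebra with generators $x_{ij}(w)$, where $1\le i\ne j\le5$ and $|w|\le4$. Its relations are, for $|v|+|w|\le4$,
$$[x_{ij}(v),x_{jk}(w)]=x_{ik}(vw)\qquad(i\ne k), \tag{3.1.1}$$
$$[x_{ij}(v),x_{kl}(w)]=0\qquad(j\ne k,\ i\ne l). \tag{3.1.2}$$
The next lemma is an explicit form of the finite presentability proved in [ZZ].

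**Lemma 3.1.1.** *One can define $x_{ij}(w)\in\mathfrak t$ for all words $w$ so that (3.1.1–2) hold for all $v$ and $w$.*

**Proof.** Let $s\ge5$. Assume that $x_{ij}(w)$ is defined for $|w|<s$, and that the relations hold for $|v|+|w|<s$.

(a) We prove (3.1.2) for nonempty $v,w$ with $|v|+|w|=s$. By symmetry we may assume $v=v'v''$ with $v',v''$ nonempty. Choose $r\notin\{i,j,k,l\}$. Then $x_{ij}(v)=[x_{ir}(v'),x_{rj}(v'')]$, and both factors commute with $x_{kl}(w)$.

(b) Let $|w|=s$ and $w=w_1w_2w_3$ with $w_1,w_3$ nonempty. Let $i,j,k,l$ be distinct. By (a) or by induction, $x_{ij}(w_1)$ commutes with $x_{kl}(w_3)$. Hence
$$[x_{ij}(w_1),x_{jl}(w_2w_3)]=[x_{ij}(w_1),[x_{jk}(w_2),x_{kl}(w_3)]]=[x_{ik}(w_1w_2),x_{kl}(w_3)].$$
Fix $i,l$, and consider all brackets $[x_{ij}(w'),x_{jl}(w'')]$ with $w=w'w''$ and $w',w''$ nonempty. By the formula, any two with different middle indices are equal. Since more than one middle index is available, they are all equal. We define $x_{il}(w)$ as their common value. This gives (3.1.1) for nonempty words of total length $s$.

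(c) Suppose that one word is empty and the other has length $s$. The argument of (a) now gives (3.1.2). For (3.1.1), write $w=w'w''$ with both parts nonempty, and choose $r\notin\{i,j,k\}$. Then
$$[x_{ij}(1),x_{jk}(w)]=[x_{ij}(1),[x_{jr}(w'),x_{rk}(w'')]]=[x_{ir}(w'),x_{rk}(w'')]=x_{ik}(w).$$
The other order is symmetric. Q.E.D.

**3.2.** Extend $x_{ij}$ linearly to the free associative algebra. For $m\ge1$, let $\mathfrak t_m$ be the quotient of $\mathfrak t$ by the relations
$$x_{ij}(\rho)=0, \tag{3.2.1}$$
where $\rho$ runs over the thirteen relators (2.1.1–3) with $t=m$. The relators have degree at most 4, so (3.2.1) is linear in the generators of $\mathfrak t$.

**Proposition 3.2.1.** *The map $\phi:x_{ij}(w)\mapsto E_{ij}\otimes w$ is an isomorphism of $\mathfrak t_m$ onto $\mathfrak{sl}_{5m}\subset\operatorname{Mat}_5(K)\otimes\operatorname{Mat}_m(K)$.*

**Proof.** By (3.1.1), the elements killed by all the maps $x_{ij}$ form an ideal of the free algebra. By Theorem 2.3.1, these maps factor through $R=\operatorname{Mat}_m(K)$. The map $\phi$ is onto because the off-diagonal blocks generate $\mathfrak{sl}_{5m}$.

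We show that $\ker\phi$ is central, as in [KL]. Let $H=\sum[x_{ij}(R),x_{ji}(R)]$. The Jacobi identity and (3.1.1–2) give
$$[[x_{ij}(a),x_{ji}(b)],x_{kl}(c)]\in x_{kl}(R)$$
when $\{k,l\}\ne\{i,j\}$. The remaining case follows by writing $x_{kl}(c)=[x_{kr}(c),x_{rl}(1)]$. Hence $\mathfrak t_m=H+\sum x_{ij}(R)$.

Now $\phi$ maps $H$ into the diagonal blocks, and maps $x_{ij}(R)$ injectively to the block $(i,j)$. So $\ker\phi\subset H$, and
$$[\ker\phi,x_{kl}(R)]\subset x_{kl}(R)\cap\ker\phi=0.$$
This central extension splits by Whitehead's lemma. Since $\mathfrak t_m$ is perfect, $\ker\phi=0$. Q.E.D.

**Theorem 3.2.2.** *There is an absolute constant $c_0$ such that every $\mathfrak{sl}_n$, $n\ge2$, has a standard $c_0$-presenting family.*

**Proof.** For $n<5$ we use a multiplication table. Let $n=5m$, and give the basis vector $\varepsilon_i\otimes\varepsilon_k$ the number $5(k-1)+i$. The generators of $\mathfrak t_m$ are rational matrices, and they form a family closed under transposition. We have
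$$e=\sum_{i=1}^4x_{i,i+1}(1)+x_{51}(T),\qquad e_1=x_{12}(p),\qquad e_{n-1}=x_{45}(q),$$
and $f,f_1,f_{n-1}$ are the transposes of these. In $\operatorname{Mat}_m(K)$ we have $TSN-SNT=1-mq$. Hence
$$z=\sum_{i=1}^4[x_{i5}(1),x_{5i}(1)]+5[x_{51}(T),x_{15}(SN)]-5[x_{51}(SNT),x_{15}(1)].$$
Adjoining these seven elements as generators gives the required family.

Next we pass from $n$ to $n+1$. By Serre's theorem [H, 18.3], $\mathfrak{sl}_{n+1}$ is obtained from $\mathfrak{sl}_n$ by adjoining $e_n,f_n$ with two kinds of relations:

- the Serre presentation of $\mathfrak{sl}_3$ on the indices $n-1,n$;
- the relations saying that $e_n,f_n$ commute with $\mathfrak s_{\{1,\dots,n-2\}}$.

By Lemma 1.2.1, these amount to boundedly many relations of bounded degree. The new elements $e,f,z$ are $e+e_n$, $f+f_n$ and $z+nh_n$, and we adjoin them as generators. At most four such steps are needed to reach any $n$. Q.E.D.

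## 4. Relations of the Kac–Moody algebras and the simple Lie algebras

**4.1.** Let $c\ge1$ and $\mathfrak s=\mathfrak{sl}_{n_1}\oplus\dots\oplus\mathfrak{sl}_{n_s}$ with $s\le c$. We call a generator $e_a$ or $f_a$ of a factor $\mathfrak{sl}_n$ *outer* if $\min(a,n-a)\le c$, and *inner* otherwise. Let $X$ be the union of the families given by Theorem 3.2.2 for the factors.

**Proposition 4.1.1.** *Suppose that a Lie superalgebra $\mathfrak g$ is obtained from $\mathfrak s$ by adjoining a set $Y$ of at most $c$ generators and imposing:*

*(i) the relations saying that $Y$ commutes with all the inner generators;*

*(ii) some relations of degree at most $c$ in $X$, $Y$ and the outer generators.*

*Then $X\cup Y$ is $c'$-presenting for $\mathfrak g$, where $c'$ depends only on $c$.*

**Proof.** The algebra $\mathfrak s$ is presented on $X$ by the relations of its factors, together with the relations saying that generators of different factors commute. By Lemma 1.2.1 (ii), condition (i) is equivalent to four relations for each factor and each element of $Y$. By Lemma 1.2.1, the degrees in $X\cup Y$ of these relations, and of the relations (ii), are bounded in terms of $c$. Q.E.D.

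**4.2.** Let $A=(a_{ij})$ be a generalized Cartan matrix. Let $\mathfrak g'(A)$ be the Lie algebra with generators $e_i,f_i,h_i$ and relations
$$[h_i,h_j]=0,\quad [h_i,e_j]=a_{ij}e_j,\quad [h_i,f_j]=-a_{ij}f_j,\quad [e_i,f_j]=\delta_{ij}h_i,$$
$$(\operatorname{ad}e_i)^{1-a_{ij}}e_j=(\operatorname{ad}f_i)^{1-a_{ij}}f_j=0\qquad(i\ne j).$$
Let $\mathfrak g(A)$ be defined in the same way with the full Cartan subalgebra $\mathfrak h$ of a realization of $A$, with simple roots $\alpha_i$. For symmetrizable $A$, these are the derived Kac–Moody algebra and the Kac–Moody algebra of [K1], by the Gabber–Kac theorem [GK].

A *subdivision* of $A$ is obtained by replacing some simple edges of its Dynkin diagram by chains of simple edges of arbitrary lengths.

**Theorem 4.2.1.** *Fix a generalized Cartan matrix $A_0$. For every subdivision $A$ of $A_0$, the algebras $\mathfrak g'(A)$ and $\mathfrak g(A)$ have presentations of size bounded in terms of $A_0$.*

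**Proof.** Let $I_0$ be the vertex set of $A_0$. The new vertices form pairwise non-adjacent paths, at most one for each edge of $A_0$. By Serre's theorem, the relations involving only new vertices define a direct sum $\mathfrak s$ as in 4.1, with one factor for each path. Put $Y=\{e_i,f_i,h_i\mid i\in I_0\}$.

Every other relation involves a vertex $i\in I_0$ and a vertex $j$. If $j$ is new and is not an end of its path, then $a_{ij}=a_{ji}=0$. The relations then say that $e_i,f_i,h_i$ commute with $e_j,f_j,h_j$. For all other $j$, the relations involve only $Y$ and outer generators, and their degrees are bounded in terms of $A_0$. So Proposition 4.1.1 applies to $\mathfrak g'(A)$.

The submatrix of $A$ on the new vertices is nonsingular. Hence the corank of $A$ is at most $|I_0|$. For the same reason, the span of the $h_i$ has a complement in $\mathfrak h$ on which $\alpha_j$ vanishes for every new vertex $j$. Adding a basis of this complement to $Y$ gives the claim for $\mathfrak g(A)$. Q.E.D.

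**Corollary 4.2.2.** *The split simple Lie algebras, the affine Kac–Moody algebras and the Kac–Moody algebras of type $T_{p,q,r}$ have presentations of bounded size. Moreover, there are finitely many presentations $\mathcal P_k(t)$ with coefficients in $\mathbb Z[t]$ such that each split simple Lie algebra of rank $n$ is defined by some $\mathcal P_k(m)$ with $0\le m\le n$.*

**Proof.** The diagrams in question are subdivisions of finitely many diagrams. In finite type one path suffices, with a factor $\mathfrak{sl}_{5m+r}$ where $0\le r\le4$. For large $m$, the presentation constructed above depends only on the type, on $r$ and on $m$. The number $m$ occurs only in the coefficients of (3.2.1) and of the expressions $z+(5m+j)h_{5m+j}$ in the proof of Theorem 3.2.2. Q.E.D.

The presentation $\mathcal P_k(m)$ can be written with $O(\log n)$ bits. This order is optimal, since there are at least $n$ non-isomorphic simple Lie algebras of rank at most $n$.

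**4.3. Theorem 4.3.1.** *Every split simple Lie algebra over $K$ has a presentation of bounded size with two generators.*

**Proof.** Each of these algebras is generated by two elements [Ku], so we may ignore finitely many of them. We may therefore assume that the diagram comes from one of finitely many diagrams, with vertex set $I_0$, by inserting one path $P$ of $5m-1$ vertices. The corresponding factor is $\mathfrak t_m$. Let $X\cup Y$ be as in the proof of Theorem 4.2.1.

Let $B$ consist of:

- the $e_i,f_i$ with $i\in I_0$;
- the eight elements $x_{i,i+1}(1)$ and $x_{i+1,i}(1)$;
- one element $x_{ij}(g)$ for each of the seven letters $g$, using seven different pairs $(i,j)$ with $|i-j|\ge2$.

By (3.1.1), the elements of $X\cup Y$ are polynomials of bounded degree in $B$.

Take $h=\operatorname{diag}(\mu_1,\dots,\mu_5)\otimes1+h'\in\mathfrak h$, where $\sum\mu_i=0$ and $\alpha_j(h')=0$ for $j\in P$. The elements of $B$ are eigenvectors of $\operatorname{ad}h$, with eigenvalues $\mu_i-\mu_j$ and $\pm\alpha_i(h)$, $i\in I_0$. The numbers $\alpha_i(h)$, $i\in I_0$, can be prescribed independently of the $\mu_i$. So we can make all these eigenvalues distinct. Let $b$ be the sum of the elements of $B$. By the Vandermonde determinant, each element of $B$ is a linear combination of the $(\operatorname{ad}h)^kb$ with $0\le k<|B|$.

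Conversely, write $h'=\sum_{i\in I_0}c_ih_i+h''$ with $h''$ in the span of the $h_j$, $j\in P$. Then $\alpha_j(h'')=0$ unless $j$ is an end of $P$ or lies outside $P$. So $h''$ is a combination of $z$ and $[e,f]$. Thus $h$ and $b$ are polynomials of degree at most 2 in $X\cup Y$, and Lemma 1.1.1 applies to $\{h,b\}$. Q.E.D.

**4.4. Theorem 4.4.1.** *Every finite dimensional simple real Lie algebra $\mathfrak g$ has a presentation of bounded size over $\mathbb R$.*

**Proof.** We may ignore the finitely many algebras of exceptional type. The complexification $\mathfrak g_{\mathbb C}$ is simple or a sum of two isomorphic simple ideals.

We use the classification by Vogan diagrams [Kn, Theorems 6.74, 6.88, 6.96]. It gives Chevalley generators, a diagram automorphism $\pi$ with $\pi^2=1$, and signs $\eta_i$, at most one of which is $-1$, such that the conjugation $\sigma$ satisfies
$$\sigma(e_i)=-\eta_if_{\pi(i)},\qquad \sigma(f_i)=-\eta_ie_{\pi(i)}.$$
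A vertex with $\eta_i=-1$ is fixed by $\pi$. If $\mathfrak g_{\mathbb C}$ is not simple, $\pi$ exchanges the two components and all signs are $+1$.

Let $I_0$ consist of the vertices of valency other than 2, the ends of multiple edges, the vertex with $\eta_i=-1$ if there is one, and the one or two middle vertices of each component of type $A$. This set is $\pi$-stable and of bounded cardinality. It exhibits the diagram as a subdivision of one of finitely many diagrams.

The automorphism $\pi$ permutes the paths outside $I_0$ and reverses none of them. So we may orient the paths compatibly with $\pi$. Then $\sigma$ maps each factor of $\mathfrak s$ to a factor by $x\mapsto-\bar x^\top$. Standard families are rational and closed under transposition. Hence the span of the family $X\cup Y$ of Theorem 4.2.1 is $\sigma$-stable, and Lemma 1.1.2 applies. Q.E.D.

## 5. Relations of the Lie superalgebras

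**5.1.** In this section $K=\mathbb C$. By [K2], the classical simple Lie superalgebras are
$$\mathfrak{sl}(m|n)\ (m\ne n),\quad \mathfrak{psl}(n|n),\quad \mathfrak{osp}(m|2n),\quad \mathfrak{spe}(n),\quad \mathfrak{psq}(n),\quad D(2,1;\alpha),\quad F(4),\quad G(3).$$

**Theorem 5.1.1.** *Every classical simple Lie superalgebra $\mathfrak g$ has a presentation of bounded size.*

**Proof.** If $\dim\mathfrak g$ is bounded, we use the multiplication table. In the other cases we take a subalgebra $\mathfrak s\subset\mathfrak g_{\bar0}$ with one or two factors $\mathfrak{sl}(W_k)$, as follows.

- For $\mathfrak{sl}$ and $\mathfrak{psl}$, the $W_k$ are the even and odd parts of the natural module.
- For $\mathfrak{osp}$, they are maximal isotropic subspaces of these two parts.
- For $\mathfrak{spe}(n)$ and $\mathfrak{psq}(n)$, we take $\mathfrak s=\mathfrak g_{\bar0}=\mathfrak{sl}_n$.

A factor with $\dim W_k<8$ is omitted.

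Then $\mathfrak g=\mathfrak s\oplus V_1\oplus\dots\oplus V_r$, where $r$ is bounded and the $V_\alpha$ are homogeneous irreducible $\mathfrak s$-modules. For $\mathfrak{psq}(n)$, we have $r=1$ and $V_1$ is an odd copy of the adjoint module. Otherwise, writing $W^+=W$ and $W^-=W^*$, each $V_\alpha$ is one of
$$\mathbb C,\qquad W_k^\pm,\qquad S^2W_k^\pm,\qquad \Lambda^2W_k^\pm,\qquad W_1^\pm\otimes W_2^\pm, \tag{5.1.1}$$
with independent signs.

In each factor $\mathfrak{sl}_n$, order the basis as $1,2,5,7,8,\dots,n,6,3,4$, and take the corresponding Borel subalgebra. Let $\mathfrak s'$ be the sum of the special linear algebras on the indices $\ge5$. Let $\mathfrak c$ be the sum of those on the indices $\le6$. Every simple root vector lies in $\mathfrak s'$ or in $\mathfrak c$. The highest and lowest vectors $y_\alpha^+,y_\alpha^-$ of $V_\alpha$ involve only the indices $\le4$, so they commute with $\mathfrak s'$.

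By [H, 21.4], $V_\alpha$ is the module generated by $y=y_\alpha^+$ with the relations
$$E_\gamma y=0,\qquad H_\gamma y=\lambda_\gamma y,\qquad F_\gamma^{\lambda_\gamma+1}y=0. \tag{5.1.2}$$
Here $\gamma$ runs over the simple roots, and the highest weight has coordinates $\lambda_\gamma\le2$. For the simple roots of $\mathfrak s'$, these relations say that $y$ commutes with $\mathfrak s'$. The others involve only $\mathfrak c$.

Consider the $\mathfrak s'$-invariants in a module (5.1.1). They are the tensors with indices $\le4$. They form an irreducible module of dimension at most 16 over the sum of the corner algebras $\mathfrak{sl}_4\subset\mathfrak c$. So each invariant has the form $uy_\alpha^+$ with $u\in\mathcal U(\mathfrak c)$ of bounded degree. In particular
$$y_\beta^-=u_\beta y_\beta^+$$
for such an element $u_\beta$. This last formula also holds for $\mathfrak{psq}(n)$, where $y_1^+$ and $y_1^-$ are the odd copies of $E_{14}$ and $E_{41}$.

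The $\mathfrak s'$-invariants in a factor $\mathfrak{sl}_n$ of $\mathfrak s$ are spanned by $\mathfrak{sl}_4$ and
$$I-nE_{11}=z-n[e,f].$$
The bracket $[y_\alpha^+,y_\beta^-]$ is $\mathfrak s'$-invariant. For $\mathfrak{psq}(n)$ it is even, and so lies in $\mathfrak s$. In all cases we obtain relations
$$[y_\alpha^+,u_\beta y_\beta^+]=s_{\alpha\beta}+\sum_\delta u_{\alpha\beta\delta}\,y_\delta^+ . \tag{5.1.3}$$
Here $s_{\alpha\beta}\in\mathfrak s$ is a polynomial of bounded degree in $X$, and $u_{\alpha\beta\delta}\in\mathcal U(\mathfrak c)$ has bounded degree.

Let $\tilde{\mathfrak g}$ be obtained from $\mathfrak s$ by adjoining the $y_\alpha^+$ with the relations (5.1.2–3). It maps onto $\mathfrak g$. By Proposition 4.1.1, it has a presentation of bounded size.

The submodule $\tilde V_\alpha\subset\tilde{\mathfrak g}$ generated by $y_\alpha^+$ is a quotient of $V_\alpha$. Put $G=\mathfrak s+\sum\tilde V_\alpha$, so that $\dim G\le\dim\mathfrak g$. The module $V_\alpha\otimes V_\beta$ is generated by $y_\alpha^+\otimes y_\beta^-$: the raising operators give $y_\alpha^+\otimes V_\beta$, and the lowering operators then give the rest. By (5.1.3), the $\mathfrak s$-homomorphism $V_\alpha\otimes V_\beta\to\tilde{\mathfrak g}/G$ induced by the bracket is therefore zero.

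So $G$ is a subalgebra containing all the generators. Hence $\tilde{\mathfrak g}=G\cong\mathfrak g$. Q.E.D.

**5.2.** For the affine Lie superalgebras of type $ABCD$ other than $\widehat{\mathfrak{sl}}(m|m)^{(i)}$, we use two results of Yamane.

First, the simple roots away from the ends of the diagram have the form $\epsilon_i-\epsilon_{i+1}$, where the $\epsilon_i$ are orthogonal and $(\epsilon_i,\epsilon_i)=\pm1$. Odd reflections permute the sequence of these signs and do not change the superalgebra up to isomorphism [Y, 2.3 and Theorem 2.5.1].

Second, the superalgebra is defined by its Cartan subalgebra and Chevalley generators, with the following relations [Y, 1.14 and Theorems 3.3.1, 4.1.1]:

- the usual Cartan relations and the Serre relations;
- the relations saying that $E_i,E_j$ commute, and $F_i,F_j$ commute, for orthogonal simple roots;
- further relations of bounded degree, each supported on a connected subdiagram of at most four vertices that contains an odd vertex.

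The dimension of the Cartan subalgebra exceeds the number of vertices by at most 2.

**Theorem 5.2.1.** *These affine Lie superalgebras have presentations of bounded size.*

**Proof.** The purely even case is Corollary 4.2.2. Otherwise, we use odd reflections to make the sequence of signs change at most once. The diagram then has at most three odd vertices.

Let $I_0$ consist of the vertices within distance 3 of an odd vertex, of a vertex of valency other than 2, or of a multiple edge. Then $|I_0|$ is bounded. The other vertices form boundedly many pairwise non-adjacent paths of even vertices of type $A$. After changes of sign, their generators satisfy the relations of a sum $\mathfrak s$ as in 4.1. The further relations involve only vertices of $I_0$. So the proof of Theorem 4.2.1 applies. Q.E.D.

## 6. On nilpotent and semisimple Lie algebras

**6.1.** We keep $K=\mathbb C$.

**Proposition 6.1.1.** *The dimension of a nilpotent Lie algebra is bounded in terms of the size of any of its presentations.*

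**Proof.** Fix $c$ and a number of generators not exceeding $c$. The $c$-tuples $\rho$ of relators of degree at most $c$ form an affine space. Let $\mathfrak l_\rho$ be the Lie algebra defined by $\rho$. Let $d_k(\rho)$ be the dimension of its largest quotient that is nilpotent of class at most $k$.

This number is the corank of a matrix depending linearly on $\rho$. So $O_k=\{\rho\mid d_k(\rho)<k\}$ is Zariski open. If $\rho\in O_k$, the lower central series of $\mathfrak l_\rho$ has become stationary within $k$ steps. Then $d_l(\rho)=d_k(\rho)$ for all $l\ge k$, and in particular $O_k\subset O_{k+1}$.

This ascending chain of open sets stops at some $O_{k_0}$. If $\mathfrak l_\rho$ is nilpotent, then it is finite dimensional, so $\rho$ lies in some $O_k$. Hence $\rho\in O_{k_0}$ and $\dim\mathfrak l_\rho<k_0$. Q.E.D.

**6.2. Proposition 6.2.1.** *Let $\mathfrak s$ be a simple Lie algebra of dimension $d$. If the direct sum $\mathfrak s^{m}$ has a presentation of size $c$, then $m\le c^{cd}$.*

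**Proof.** The variety $\operatorname{Hom}(\mathfrak s^m,\mathfrak s)$ is defined in an affine space by at most $cd$ equations of degree at most $c$. By Bézout's inequality [Fu, Example 12.3.1], it has at most $c^{cd}$ irreducible components.

The homomorphisms that are nonzero on the $i$-th summand form a nonempty open subset. These $m$ subsets are pairwise disjoint. Indeed, such a homomorphism maps the $i$-th summand onto $\mathfrak s$, and so maps the other summands into the center of $\mathfrak s$, which is zero. An irreducible component meets at most one of these subsets. Hence there are at least $m$ components. Q.E.D.

Thus the algebras $\mathfrak{sl}_2^{\,m}$ have no presentations of bounded size, although the algebras $\mathfrak{sl}_n$ do.
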